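\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\wM}{\widetilde{\mathfrak{M}}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Eu}{\mathsf{E}}
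\newcommand{\row}{\mathrm{row}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\title{Affiliated skew fields of non-commutative meromorphic functions:\\ an exact criterion and sharp Schatten exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
We characterize the tuples $\Xi=(\Xi_1,\dots,\Xi_d)$ in a finite von Neumann algebra, $\fM$, at which evaluation embeds a skew field of non-commutative meromorphic functions into the $*$-algebra of operators affiliated to $\fM$. The functions may live on a row-ball, a polydisk, or any star-shaped operator domain. The embedding exists if and only if the equation $\sum_j[T_j,\Xi_j]=0$ has no non-zero solution built from finite-rank operators and derivatives of analytic functions. Augat, Martin, Shamovich and Tornes obtained the embedding for row-balls when there is no non-zero trace-class solution. We show that their hypothesis is not necessary. It is enough to exclude solutions in the Schatten classes $\sS_p$ with $p<2/3$ for row-balls, and with $p<1$ for general domains. For $d\geq3$ both exponents are sharp.

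The construction that proves sharpness also gives, for each $d\geq3$, a $d$-tuple of self-adjoint operators with no non-zero trace-class solution whose non-microstates free entropy dimension is $2$. This answers negatively the question of whether $\delta^*=\Delta_1$.
\end{abstract}

\section{Introduction}

Fix a von Neumann algebra $\fM$ with a faithful, normal tracial state $\tau$, acting on $\cJ:=L^2(\fM,\tau)$, and write $\wM$ for the $*$-algebra of its affiliated operators. The Schatten classes on $\cJ$ are denoted by $\sS_p$. By a \emph{cycle} of $\Xi\in\fM^d$ we mean a tuple $T\in\sS_1^d$ with $\sum_j[T_j,\Xi_j]=0$. For $0<p\leq1$ set
\[
\Delta_p(\Xi):=d-\dim_{\fM\vt\fM^{\mathrm{op}}}\overline{\Big\{T\in\sS_p^d\ \Big|\ \sum_{j=1}^d[T_j,\Xi_j]=0\Big\}}.
\]
The closure is taken in $\sS_2^d$, and it is a bimodule over the commutant $\fM'$. Using finite-rank cycles instead gives the quantity $\Delta$ of Connes and Shlyakhtenko \cite{CS}, while $\Delta_1$ is due to Charlesworth and Shlyakhtenko \cite{ChS}. Following \cite{AMST}, we call these numbers \emph{relation co-dimensions}. They satisfy $\Delta_1\leq\Delta_p\leq\Delta\leq d$, and each equals $d$ exactly when all cycles of the corresponding class vanish.

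Mai, Speicher and Yin proved that $\Delta(\Xi)=d$ is necessary and sufficient for evaluation at $\Xi$ to embed the skew field of non-commutative (NC) rational functions into $\wM$ \cite[Theorem 1.1]{MSY}. Augat, Martin, Shamovich and Tornes recently found an analytic counterpart of the sufficiency. Let $\sO_d(r)$ be the ring of NC power series with radius of convergence at least $r\in(0,\infty]$, and let $\sM_d(r)$ be its universal skew field of fractions \cite{AMS}. The main theorem of \cite{AMST} says that
\begin{equation}\label{eq:AMST}
\|\Xi\|_\row<r\ \text{ and }\ \Delta_1(\Xi)=d\quad\Longrightarrow\quad\text{evaluation at $\Xi$ extends to }\sM_d(r)\hookrightarrow\wM.
\end{equation}
For the polydisk, it was known that $\Delta_1(\Xi)=d$ prevents a non-zero convergent power series from vanishing at $\Xi$ \cite[Theorem 4]{ChS}. More recently, Yin has described the image of the embedding in the rational case \cite{Yin}.

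Our first main result replaces \eqref{eq:AMST} by an equivalence, on any star-shaped operator domain $\Omega$. It concerns an \emph{admissible} algebra $\sA$ of analytic NC functions on $\Omega$ and the skew field $\sM(\sA)$ that it generates (Definition \ref{def:adm}). The basic example is $\sA=\sO_d(r)$ on the row-ball of radius $r$, where $\sM(\sA)=\sM_d(r)$. For a finite-rank operator $A$, the free difference quotients
\[
\partial_j\fz^\omega\#A:=\sum_{\omega=\alpha j\beta}\Xi^\beta A\,\Xi^\alpha
\]
extend from monomials to all $f\in\sA$. We call a cycle \emph{$\sA$-analytic} if it is a finite sum of tuples $(\partial_jf\#A)_{j=1}^d$. For the free algebra these are just the finite-rank cycles.

\begin{thm*}[Theorem \ref{main1}]
Let $\sA$ be admissible on $\Omega$ and let $\Xi\in\Omega\cap\fM^d$. Evaluation at $\Xi$ extends to an embedding $\sM(\sA)\hookrightarrow\wM$ if and only if $\Xi$ has no non-zero $\sA$-analytic cycle.
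\end{thm*}

Estimating the singular values of analytic cycles gives the optimal form of \eqref{eq:AMST} on the Schatten scale.

\begin{thm*}[Theorem \ref{main2} and Corollary \ref{cor:sharp}]
Let $\Xi\in\fM^d$.
\begin{itemize}
\item[(a)] If $\|\Xi\|_\row<r$ and $\Delta_p(\Xi)=d$ for all $p<2/3$, then $\sM_d(r)\hookrightarrow\wM$.
\item[(b)] If $\sA$ is admissible on $\Omega\ni\Xi$ and $\Delta_p(\Xi)=d$ for all $p<1$, then $\sM(\sA)\hookrightarrow\wM$.
\end{itemize}
For $d\geq3$, the exponent $2/3$ cannot be lowered for any finite $r$, and the exponent $1$ cannot be lowered for polydisks. Moreover, there are tuples with $\Delta_p(\Xi)=d$ for all $p<1$ and $\Delta_1(\Xi)=2$. Thus the converse of \eqref{eq:AMST} is false.
\end{thm*}

The proofs use neither \eqref{eq:AMST} nor the realization theory behind it. Given a matrix $H$ over $\sA$, we study the rank of $t\mapsto H(t\Xi)$ at nilpotent perturbations of $t=0$ and $t=1$. At $t=0$ only polynomials appear, and \cite{MSY} determines the generic rank. At $t=1$, the absence of analytic cycles would force any drop in rank to have infinite order, which a Blaschke-type bound rules out.

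For self-adjoint tuples, Voiculescu's non-microstates free entropy dimension \cite{V5} satisfies $\delta^*\leq\Delta_1\leq\Delta$ \cite{CS,ChS}. It is shown in \cite{AMST} that the second inequality can be strict, and the question of equality in the first is left open there. Our last main result settles it.

\begin{thm*}[Theorem \ref{main3}]
For each $d\geq3$ there is a $d$-tuple $\Xi$ of self-adjoint generators of $L(\F)$ with $\delta^*(\Xi)=2$ and $\Delta_1(\Xi)=d$.
\end{thm*}

\subsection{Reader's guide}
Section \ref{sec:background} sets up the function algebras and the rank function. Section \ref{sec:families} treats ranks of holomorphic families in a finite von Neumann algebra. Section \ref{sec:cycles} constructs analytic cycles and estimates their singular values. The embedding theorems are proved in Section \ref{sec:application}. Section \ref{sec:sharp} builds tuples for which $p\mapsto\Delta_p$ jumps at a prescribed point, which gives sharpness, and Section \ref{sec:entropy} computes $\delta^*$ for their self-adjoint versions.

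\section{Background}\label{sec:background}

\subsection{Non-commutative functions on star-shaped domains}

Let $f=\sum_\omega\hat f_\omega\fz^\omega$ be a formal power series in the NC variables $\fz_1,\dots,\fz_d$. Write $f_k$ for its homogeneous part of degree $k$ and $\|f_k\|_2$ for the $\ell^2$-norm of the coefficients of $f_k$. Popescu's radius of convergence \cite{Pop} is given by $R_f^{-1}=\limsup_k\|f_k\|_2^{1/k}$. For a tuple of operators $Z$, put $\|Z\|_\row=\|\sum_jZ_jZ_j^*\|^{1/2}$. Then $\|f_k(Z)\|\leq\|f_k\|_2\|Z\|_\row^k$, so $f(Z)=\sum_kf_k(Z)$ converges when $\|Z\|_\row<R_f$. Let
\[
\sO_d(r):=\{f\mid R_f\geq r\}\quad(0<r\leq\infty),\qquad\sO_d(0):=\bigcup_{r>0}\sO_d(r).
\]

The \emph{inner rank} of a matrix $H$ over a ring is the least $k$ such that $H=BC$ for some $B$ with $k$ columns. An $\ell\times\ell$ matrix of inner rank $\ell$ is \emph{full}. We use the following results about semi-free ideal rings (semifirs).
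\begin{itemize}
\item[(F1)] A semifir embeds in a unique skew field that it generates and over which all its full matrices are invertible. The rank of a matrix over this \emph{universal skew field of fractions} equals its inner rank over the semifir \cite[Section 7.5]{Cohn}.
\item[(F2)] For $r>0$, $\sO_d(r)$ is a semifir, and a square matrix $H$ over it is full if and only if $H(Y)$ is invertible for some tuple of matrices $Y$ with $\|Y\|_\row<r$ \cite[Theorem 4.3, Lemma 5.8]{AMS}.
\item[(F3)] The ring of germs, $\sO_d(0)$, is a semifir \cite[Section 5]{KVV}.
\end{itemize}
Let $\sM_d(r)$, $0\leq r\leq\infty$, be the corresponding universal skew fields, and let $\rho$ denote inner rank over $\sO_d(0)$. If $H(Y)$ is invertible at a matrix point $Y$, then so is $H(tY)$ for all small $t\neq0$. Hence full matrices over $\sO_d(r)$ stay full over $\sO_d(0)$. It follows that $\sM_d(r)$ is the skew subfield of $\sM_d(0)$ generated by $\sO_d(r)$, and that $\rho$ restricts to the inner rank over $\sO_d(r)$.

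As in \cite{AM}, our domains consist of operator tuples.

\begin{defn}\label{def:adm}
A \emph{star-shaped domain} is a non-empty, norm-open set $\Omega\subseteq\sB(\cJ)^d$ with $t\Omega\subseteq\Omega$ for $0\leq t\leq1$. Let $\sO(\Omega)$ be the algebra of all $f\in\sO_d(0)$ for which $Z\mapsto f(Z)$ extends from a neighbourhood of $0$ to a Fr\'echet holomorphic map $\Omega\to\sB(\cJ)$. An algebra $\C\langle\fz\rangle\subseteq\sA\subseteq\sO(\Omega)$ is \emph{admissible on $\Omega$} if it is invariant under the Euler derivation, $\Eu f:=\sum_kkf_k$. We write $\sM(\sA)$ for the skew subfield of $\sM_d(0)$ generated by $\sA$.
\end{defn}

Let $D_jf(Z)[V]$ be the derivative of $f$ at $Z$ in the $j$-th variable, in the direction $V\in\sB(\cJ)$. Since $\Eu f(Z)=\sum_jD_jf(Z)[Z_j]$, the algebra $\sO(\Omega)$ is itself admissible. So is $\sO_d(r)$, on the row-ball $\{\|Z\|_\row<r\}$. If $\Omega$ is the polydisk $\{\max_j\|Z_j\|<r\}$, then $\sO(\Omega)$ contains every $f$ such that $\sum_\omega|\hat f_\omega|s^{|\omega|}<\infty$ for all $s<r$.

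Given $\Xi\in\Omega\cap\fM^d$, we fix a bounded, convex, open set $U_\Xi\subseteq\C$ containing $[0,1]$ such that $t\Xi\in\Omega$ for all $t\in\overline{U_\Xi}$. Evaluation at $\Xi$ is a homomorphism $\sO(\Omega)\to\fM$, and
\begin{equation}\label{eq:identities}
\sum_jD_jf(\Xi)\big[[Y,\Xi_j]\big]=[Y,f(\Xi)],\qquad D_jf(\Xi)[aVb]=a\,D_jf(\Xi)[V]\,b
\end{equation}
for $Y,V\in\sB(\cJ)$ and $a,b\in\fM'$. Indeed, these statements follow from the power series when $\Xi$ is replaced by $t\Xi$ with $t$ small, and the identity theorem extends them to all $t\in U_\Xi$.

\subsection{Ranks of affiliated operators}

Let $\fN$ be a von Neumann algebra with a faithful, normal, finite trace $\tr$. We extend $\tr$ to matrices over $\fN$ without normalizing. The \emph{rank} of a square matrix over $\widetilde\fN$ is the trace of its range projection, and its \emph{nullity} is the trace of its kernel projection. The two add up to the trace of the identity, and nullity zero is equivalent to invertibility over $\widetilde\fN$; see \cite[Section 5]{MSY}. The rank of a product is at most the rank of each factor, and its nullity is at most the sum of their nullities. On bounded elements, $\rank a=\sup_{\epsilon>0}\tr\big(a^*a(a^*a+\epsilon)^{-1}\big)$ is norm lower semicontinuous. We need the following part of \cite[Theorem 1.1]{MSY}.
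\begin{itemize}
\item[(F4)] If $\Delta(\Xi)=d$ and $P$ is a square matrix over $\C\langle\fz\rangle$, then $\rank P(\Xi)$ equals the inner rank of $P$ over $\C\langle\fz\rangle$.
\end{itemize}
The next two lemmas are standard.

\begin{lem}\label{lem:block}
Let $a,b,c$ be matrices over $\fN$, with $a,c$ square. If $Q$ and $P$ are the projections onto $\Ker a^*$ and $\Ker c$, then
$\rank\bsm a&b\\0&c\esm=\rank a+\rank c+\rank(QbP)$.
\end{lem}
\begin{proof}
There are affiliated matrices $a^+,c^+$ with $aa^+=1-Q$ and $c^+c=1-P$. Hence a column operation and a row operation replace $b$ by $QbP$. The matrices $\bsm a&0\\0&c\esm$ and $\bsm0&QbP\\0&0\esm$ have orthogonal left supports and orthogonal right supports, so their ranks add.
\end{proof}

\begin{lem}\label{lem:embed}
Let $\sA$ be admissible on $\Omega$ and $\Xi\in\Omega\cap\fM^d$. Evaluation at $\Xi$ extends to an embedding $\sM(\sA)\hookrightarrow\wM$ if and only if $\rank H(\Xi)=\rho(H)$ for all square matrices $H$ over $\sA$.
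\end{lem}
\begin{proof}
Over the skew field $\sM(\sA)$, the matrix $H$ equals $I_{\rho(H)}\oplus0$ up to invertible factors. This gives necessity.

Conversely, let $\sG\subseteq\sM(\sA)\times\wM$ be the set of pairs $g=\big(CA^{-1}B,\ C(\Xi)A(\Xi)^{-1}B(\Xi)\big)$, where $\ell\geq1$, $A\in\sA^{\ell\times\ell}$ has $\rho(A)=\ell$, $C$ is a row and $B$ is a column over $\sA$. It contains $(f,f(\Xi))$ for $f\in\sA$. The matrices $A\oplus A'$ and $\bsm A&-BC'\\0&A'\esm$ show that it is closed under sums and products. The components of $-g$ are the Schur complements of $M=\bsm A&B\\C&0\esm$ and of $M(\Xi)$. If $\rho(M)=\ell$, then $\rank M(\Xi)=\ell$ and $g=0$. Otherwise $M$ and $M(\Xi)$ are both invertible, and $-g^{-1}$ is the last diagonal entry of $(M^{-1},M(\Xi)^{-1})$, which lies in $\sG$. Thus $\sG$ is a skew field. Its two coordinate projections are therefore injective, and the first is onto $\sM(\sA)$.
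\end{proof}

\section{Ranks of holomorphic families}\label{sec:families}

Let $U\subseteq\C$ be bounded, convex and open, and let $G:U\to\fN$ be bounded and holomorphic. Its \emph{generic rank} is $\gamma(G):=\sup_{t\in U}\rank G(t)$. For $t_0\in U$ and a nilpotent $J\in\C^{m\times m}$, put
\[
G(t_0+J):=\sum_{k\geq0}\frac{J^k}{k!}\otimes G^{(k)}(t_0)\in\fN^{m\times m}.
\]
This is multiplicative in $G$. The proof of the following lemma combines the classical extraction of Blaschke--Potapov factors \cite{Pot} with the Fuglede--Kadison determinant.

\begin{lem}\label{lem:jets}
For every $t_0\in U$ and $\eta>0$ there is $C<\infty$ such that, for all $m$ and all nilpotent $J\in\C^{m\times m}$,
\[
m(\gamma(G)-\eta)-C\dim\Ker J\ \leq\ \rank G(t_0+J)\ \leq\ m\gamma(G).
\]
\end{lem}
\begin{proof}
For matrices $X$ near $t_0+J$, define $G(X)=\frac1{2\pi i}\oint(z-X)^{-1}\otimes G(z)\,dz$, integrating over a small circle about $t_0$. This is continuous in $X$ and agrees with the definition above at $t_0+J$. If $X$ is diagonalizable, then $G(X)$ is similar to a direct sum of $m$ values of $G$. Lower semicontinuity gives the upper bound.

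For the lower bound we may assume that $\gamma(G)>\eta$ and, by the Jordan form, that $J$ is a single Jordan block. By lower semicontinuity there is $t_1\neq t_0$ with $\rank G(t_1)>\gamma(G)-\eta$. For small $\delta>0$, the spectral projection $e=1_{[\delta,\infty)}(|G(t_1)|)$ has $\tr e>\gamma(G)-\eta$, and $bG(t_1)=e$ for some $b\in\fN$. The function $F_0:=ebGe$ takes values in $e\fN e$ and satisfies $F_0(t_1)=e$. We work in this corner from now on.

Let $\beta:U\to\D$ be a conformal bijection with $\beta(t_0)=0$. Given $F_k$, let $e_k\leq e$ be the kernel projection of $F_k(t_0)$, and set
\[
B_k:=\beta e_k+(e-e_k),\qquad F_{k+1}:=F_kB_k^{-1}.
\]
The singularity of $F_{k+1}$ at $t_0$ is removable because $F_k(t_0)e_k=0$. The maximum principle on $\{|\beta|\leq s\}$, with $s\uparrow1$, gives $\sup\|F_{k+1}\|\leq\sup\|F_k\|$. The determinant $\det a=\exp\tr\log|a|$ is multiplicative on invertible elements \cite{FK}, and $F_k(t_1)=B_0(t_1)^{-1}\cdots B_{k-1}(t_1)^{-1}$. Hence
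\[
|\beta(t_1)|^{-\sum_{i<k}\tr e_i}=\det F_k(t_1)\leq\big(\sup\|F_0\|\big)^{\tr e},
\]
so that $C:=\sum_i\tr e_i$ is finite.

Now evaluate $F_0=F_kB_{k-1}\cdots B_0$ at $t_0+J$. Since $\beta'(t_0)\neq0$, the nullity of $B_i(t_0+J)$ is $\tr e_i$. The matrix $F_k(t_0+J)$ is triangular, so its nullity is at most $m\tr e_k$ by Lemma \ref{lem:block}, and this tends to $0$ as $k\to\infty$. Therefore $F_0(t_0+J)$ has nullity at most $C$, and
$\rank G(t_0+J)\geq\rank F_0(t_0+J)\geq m\tr e-C$.
\end{proof}

\begin{cor}\label{cor:germ}
Let $J_m$ be the nilpotent Jordan block of size $m$. For every $t_0\in U$,
\[
\gamma(G)=\lim_{m\to\infty}\tfrac1m\rank G(t_0+J_m).
\]
In particular, $\gamma(G)$ does not change when $G$ is restricted to a disk in $U$.
\end{cor}

\begin{prop}\label{prop:radial}
Let $H\in\sO(\Omega)^{\ell\times\ell}$, $\Xi\in\Omega\cap\fM^d$, and $G(t):=H(t\Xi)$ for $t\in U_\Xi$. Then $\gamma(G)\leq\rho(H)$, with equality if $\Delta(\Xi)=d$.
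\end{prop}
\begin{proof}
Write $H=BC$ over $\sO_d(0)$, where $B$ has $\rho(H)$ columns. For small $t$ we have $G(t)=B(t\Xi)C(t\Xi)$, so $\rank G(t)\leq\rho(H)$. Corollary \ref{cor:germ} gives $\gamma(G)\leq\rho(H)$.

Suppose that $\Delta(\Xi)=d$, and choose $r>0$ so that the entries of $H$ lie in $\sO_d(r)$. Some square submatrix of $H$ of size $\rho(H)$ is invertible over $\sM_d(0)$, hence full over $\sO_d(r)$. By (F2) there is a tuple $Y$ of $n\times n$ matrices with $\|Y\|_\row<r$ and $\rank H(Y)\geq\rho(H)$, where $\C^{n\times n}$ carries its normalized trace. Thus $G_Y(t):=H(tY)$, defined on a disk of radius slightly greater than $1$, has $\gamma(G_Y)\geq\rho(H)$.

The matrix $P_m:=\sum_{k<m}J_m^k\otimes H_k$ has polynomial entries, and $P_m(\Xi)=G(J_m)$, $P_m(Y)=G_Y(J_m)$. The inner rank of $P_m$ is at least $\rank P_m(Y)$, so (F4) gives $\rank G(J_m)\geq\rank G_Y(J_m)$. Dividing by $m$ and applying Corollary \ref{cor:germ} yields $\gamma(G)\geq\gamma(G_Y)\geq\rho(H)$.
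\end{proof}

\section{Analytic cycles and singularities of NC functions}\label{sec:cycles}

In this section $\sA$ is admissible on $\Omega$ and $\Xi\in\Omega\cap\fM^d$. We write $\Tr$ for the usual trace on $\sS_1$, and $xy^*$ for the operator $\langle y,\cdot\rangle x$. Recall that $\|\cdot\|_p^p$ is subadditive for $p\leq1$, and that H\"older's inequality gives
\begin{equation}\label{eq:rankholder}
\|T\|_p^p\leq(\dim\Ran T)^{1-p/q}\,\|T\|_q^p,\qquad0<p<q.
\end{equation}

\begin{lem}\label{lem:sharp}
For $f\in\sO(\Omega)$ and $A$ of finite rank, there are unique $\partial_jf\#A\in\sS_1$ such that
\[
\Tr\big((\partial_jf\#A)V\big)=\Tr\big(A\,D_jf(\Xi)[V]\big),\qquad V\in\sB(\cJ).
\]
They belong to $\sS_p$ for some $p<1$, and
\begin{equation}\label{eq:boundary}
\sum_j[\partial_jf\#A,\Xi_j]=[A,f(\Xi)],\qquad a(\partial_jf\#A)=\partial_jf\#(aA)\quad(a\in\fM').
\end{equation}
\end{lem}
\begin{proof}
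The functionals $\Lambda(t):V\mapsto\Tr(A\,D_jf(t\Xi)[V])$ form a holomorphic map $U_\Xi\to\sB(\cJ)^*$. Regard $\sS_1$ isometrically as a subspace of $\sB(\cJ)^*$. The $k$-th Taylor coefficient of $\Lambda$ at $0$ is
\[
\sum_{|\alpha|+|\beta|=k}\hat f_{\alpha j\beta}\,\Xi^\beta A\,\Xi^\alpha.
\]
Its range lies in $\mathcal R_k:=\sum_{|\beta|\leq k}\Xi^\beta\Ran A$, a space of dimension at most $(2d)^k\dim\Ran A$.

Let $\psi:\D\to U_\Xi$ be a conformal bijection with $\psi(0)=0$, put $s=\psi^{-1}(1)$, and expand $\Lambda(\psi(z))=\sum_kz^kT_k$ on $\D$. Each $T_k$ is a linear combination of the Taylor coefficients of $\Lambda$ of order at most $k$, so it is an operator with range in $\mathcal R_k$. The Cauchy estimates give $\|s^kT_k\|_1\leq C\theta^k$ with $\theta<1$. By \eqref{eq:rankholder}, $\sum_k\|s^kT_k\|_p^p$ converges whenever $(2d)^{1-p}\theta^p<1$, which holds for $p<1$ close to $1$. Hence $\partial_jf\#A:=\Lambda(1)\in\sS_p$. The identities \eqref{eq:boundary} follow from \eqref{eq:identities} by trace duality.
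\end{proof}

\begin{defn}
A cycle $T$ of $\Xi$ is \emph{$\sA$-analytic} if there are finitely many $f^{(i)}\in\sA$ and finite-rank operators $A_i$ such that $T_j=\sum_i\partial_jf^{(i)}\#A_i$ for $1\leq j\leq d$.
\end{defn}

By \eqref{eq:boundary}, a tuple of this form is a cycle exactly when $\sum_i[A_i,f^{(i)}(\Xi)]=0$. Taking $f^{(i)}=\fz_i$ shows that every finite-rank cycle is $\sA$-analytic. On row-balls, the trace $\tau$ allows a better exponent.

\begin{lem}\label{lem:twothirds}
Let $f\in\sO_d(r)$, $\|\Xi\|_\row<r$, and let $A$ be a finite-rank operator whose range lies in $\fM\subseteq\cJ$. Then $\partial_jf\#A\in\sS_p$ for some $p<2/3$.
\end{lem}
\begin{proof}
We may take $A=xy^*$ with $x\in\fM$ and $y\in\cJ$. Then $\partial_jf\#A=\sum_k\sum_{m+n=k}T_{m,n}$, where
\[
T_{m,n}:=\sum_{|\alpha|=m,\ |\beta|=n}\hat f_{\alpha j\beta}\,(\Xi^\beta x)\big((\Xi^\alpha)^*y\big)^*=X_nC_{m,n}Y_m^*.
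\]
Here $X_n:\C^{d^n}\to\cJ$ has columns $\Xi^\beta x$, $Y_m:\C^{d^m}\to\cJ$ has columns $(\Xi^\alpha)^*y$, and $C_{m,n}=(\hat f_{\alpha j\beta})_{\beta,\alpha}$. Put $s=\|\Xi\|_\row$, so that $\sum_{|\alpha|=m}\Xi^\alpha(\Xi^\alpha)^*\leq s^{2m}$. We have $\|Y_m\|_2\leq s^m\|y\|$ and $\|C_{m,n}\|_2\leq\|f_{m+n+1}\|_2$. Since $x$ is bounded and $\tau$ is tracial,
\[
\|X_n\|_2^2\leq\|x\|_\infty^2\sum_{|\beta|=n}\tau\big(\Xi^\beta(\Xi^\beta)^*\big)\leq\|x\|_\infty^2s^{2n}.
\]
As $s<R_f$, H\"older's inequality for a product of three Hilbert--Schmidt operators gives $\|T_{m,n}\|_{2/3}\leq C\theta^{m+n}$ with $\theta<1$. The range of $T_{m,n}$ has dimension at most $d^n$. By \eqref{eq:rankholder}, $\sum\|T_{m,n}\|_p^p<\infty$ whenever $d^{1-3p/2}\theta^p<1$, which holds for $p<2/3$ close to $2/3$.
\end{proof}

The passage between cycles and kernel vectors in the next lemma is modelled on the one for linear pencils in \cite[Section 3]{MSY} and \cite[Lemma 5.1]{AMST}.

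\begin{lem}\label{lem:kernel}
All $\sA$-analytic cycles of $\Xi$ vanish if and only if
\begin{equation}\label{eq:QP}
Q\,D_jH(\Xi)[V]\,P=0,\qquad1\leq j\leq d,\quad V\in\sB(\cJ),
\end{equation}
for every square matrix $H$ over $\sA$, where $P,Q$ are the projections onto $\Ker H(\Xi)$ and $\Ker H(\Xi)^*$.
\end{lem}
\begin{proof}
For $H\in\sA^{\ell\times\ell}$ and $x,y\in\cJ^\ell$, put $T_j:=\sum_{a,b}\partial_jH_{ab}\#(x_by_a^*)$. Then
\[
\Tr(T_jV)=\langle y,D_jH(\Xi)[V]x\rangle,\qquad
\sum_j[T_j,\Xi_j]=\sum_bx_b\big((H(\Xi)^*y)_b\big)^*-\sum_a(H(\Xi)x)_a\,y_a^*.
\]
If $x\in\Ker H(\Xi)$ and $y\in\Ker H(\Xi)^*$, then $T$ is an analytic cycle, and \eqref{eq:QP} says that all cycles obtained in this way vanish.

It remains to see that every analytic cycle arises in this way. Suppose $\sum_i[A_i,f^{(i)}(\Xi)]=0$. Adjoin $f^{(0)}=1$ and $A_0=-\sum_{i\geq1}f^{(i)}(\Xi)A_i$. This does not change the cycle, and now
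\[
\sum_if^{(i)}(\Xi)A_i=0=\sum_iA_if^{(i)}(\Xi).
\]
Choose orthonormal vectors $x_1,\dots,x_\ell$ and scalars $c^{(i)}_{ab}$ with $A_i=\sum_{a,b}c^{(i)}_{ab}x_bx_a^*$ for all $i$, and set $H_{ab}=\sum_ic^{(i)}_{ab}f^{(i)}$. The two identities become $H(\Xi)x=0$ and $H(\Xi)^*x=0$, and the given cycle is the one attached to $H$ and $y=x$.
\end{proof}

\section{Application to $\sO_d(r)$ and $\sO(\Omega)$}\label{sec:application}

\begin{thm}\label{main1}
Let $\sA$ be admissible on a star-shaped domain $\Omega$, and let $\Xi\in\Omega\cap\fM^d$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Xi$ has no non-zero $\sA$-analytic cycle.
\item[(ii)] $\rank H(\Xi)=\rho(H)$ for every square matrix $H$ over $\sA$.
\item[(iii)] Evaluation at $\Xi$ extends to an embedding $\sM(\sA)\hookrightarrow\wM$.
\end{itemize}
\end{thm}
\begin{proof}
The equivalence of (ii) and (iii) is Lemma \ref{lem:embed}.

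(i) $\Rightarrow$ (ii). For a square matrix $H$ over $\sA$, set $H^{[1]}:=\bsm H&\Eu H\\0&H\esm$, which is again a matrix over $\sA$. Since $\Eu H(\Xi)=\sum_jD_jH(\Xi)[\Xi_j]$, Lemmas \ref{lem:kernel} and \ref{lem:block} give $\rank H^{[1]}(\Xi)=2\rank H(\Xi)$. Iterating, with $H^{[k+1]}:=(H^{[k]})^{[1]}$, we obtain
\begin{equation}\label{eq:doubling}
\rank H^{[k]}(\Xi)=2^k\rank H(\Xi).
\end{equation}
Let $\nu_a$ act as $\bsm0&1\\0&0\esm$ on the $a$-th factor of $(\C^2)^{\otimes k}$, and let $J=\nu_1+\dots+\nu_k$. The $\nu_a$ commute and have square zero, so
\[
H^{[k]}=\prod_{a=1}^k(1+\nu_a\otimes\Eu)\,(I\otimes H)=\sum_{i\geq0}\frac{J^i}{i!}\otimes\Eu^iH.
\]
Let $G(t)=H(t\Xi)$ on $U_\Xi$. Then $\Eu^iH(\Xi)$ is the $i$-th derivative of $s\mapsto G(e^s)$ at $0$. Hence $H^{[k]}(\Xi)=G(1+J')$, where $J'=e^J-I$ is nilpotent and has the same kernel as $J$. Now $J$ is the raising operator of the $\mathfrak{sl}_2$-module $(\C^2)^{\otimes k}$. So $\dim\Ker J$ is the number of irreducible summands, which is the dimension of a middle weight space, $\binom{k}{\lfloor k/2\rfloor}$. By \eqref{eq:doubling} and Lemma \ref{lem:jets} at $t_0=1$, for each $\eta>0$ there is $C$, independent of $k$, such that
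\[
\rank H(\Xi)\geq\gamma(G)-\eta-C\,2^{-k}\binom{k}{\lfloor k/2\rfloor}.
\]
Letting $k\to\infty$ and then $\eta\to0$ gives $\rank H(\Xi)=\gamma(G)$. Finite-rank cycles are analytic, so $\Delta(\Xi)=d$, and $\gamma(G)=\rho(H)$ by Proposition \ref{prop:radial}.

(ii) $\Rightarrow$ (i). We verify \eqref{eq:QP} by moving the derivative into the finite von Neumann algebra $\fM\vt\fM$. Let $\sE$ be the norm closure of the maps on $\sB(\cJ)$ of the form $\Phi(V)=\sum_{i=1}^na_iVb_i$ with $a_i,b_i\in\fM$. For such a map put $\Phi^\flat:=\sum_ia_i\otimes b_i$. A bounded bimodule map on $\sB(\cJ)$ over a $C^*$-algebra with a cyclic vector has equal norm and completely bounded norm \cite[Theorem 2.1]{Smith}. This applies to $\Phi$ and $\fM'$. If $\sigma$ is the flip on $\cJ\otimes\cJ$, then $(\Phi\otimes\mathrm{id})(\sigma)=\Phi^\flat\sigma$, and so $\|\Phi^\flat\|\leq\|\Phi\|$. Thus $\flat$ is well defined and extends to a contraction $\sE\to\fM\vt\fM$. It satisfies
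\[
(a\Phi(\cdot)b)^\flat=(a\otimes1)\Phi^\flat(1\otimes b),\qquad
\langle y\otimes y',\Phi^\flat(x\otimes x')\rangle=\langle y,\Phi(xy'^*)x'\rangle
\]
for $a,b\in\fM$ and $x,x',y,y'\in\cJ$. The maps in $\sE$ are normal, so the second identity shows that $\flat$ is injective.

Fix $j$. For $f\in\sA$, the map $D_jf(t\Xi)$ lies in $\sE$ for small $t$, hence for all $t\in U_\Xi$ by the identity theorem. We therefore have a bounded holomorphic family of matrices over $(\fM\vt\fM,\tau\otimes\tau)$,
\[
\pi_t(H):=\begin{pmatrix}H(t\Xi)\otimes1&D_jH(t\Xi)^\flat\\0&1\otimes H(t\Xi)\end{pmatrix},\qquad t\in U_\Xi,
\]
where the operations are applied entrywise. Write $H=BC$ over $\sO_d(0)$, with $B$ having $\rho(H)$ columns. For small $t$ the Leibniz rule gives $\pi_t(H)=\pi_t(B)\pi_t(C)$, so $\rank\pi_t(H)\leq2\rho(H)$. By Corollary \ref{cor:germ} the same bound holds at $t=1$. By (ii), each diagonal block of $\pi_1(H)$ has rank $\rho(H)$. Lemma \ref{lem:block} now forces $(Q\otimes1)D_jH(\Xi)^\flat(1\otimes P)=0$. Since $\flat$ is injective, this is \eqref{eq:QP}.
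\end{proof}

\begin{thm}\label{main2}
Let $\Xi\in\fM^d$.
\begin{itemize}
\item[(a)] Suppose that $\|\Xi\|_\row<r\leq\infty$ and $\Delta_p(\Xi)=d$ for all $p<2/3$. Then evaluation at $\Xi$ extends to an embedding $\sM_d(r)\hookrightarrow\wM$. In particular, $H(\Xi)$ has no kernel or co-kernel for any full matrix $H$ over $\sO_d(r)$.
\item[(b)] Suppose that $\sA$ is admissible on $\Omega\ni\Xi$ and $\Delta_p(\Xi)=d$ for all $p<1$. Then evaluation at $\Xi$ extends to an embedding $\sM(\sA)\hookrightarrow\wM$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{main1}, it suffices to show that each analytic cycle, $T_j=\sum_i\partial_jf^{(i)}\#A_i$, is zero. In case (b) this follows from Lemma \ref{lem:sharp}.

In case (a), let $x_1,\dots,x_m\in\cJ\subseteq\wM$ span the ranges of the $A_i$. Form $h=\sum_a|x_a|^2$ in $\wM$, and let $e_n\in\fM'$ be right multiplication by $1_{[0,n]}(h)$. Then $e_nx_a\in\fM$ for all $a$, and $e_n\to1$ strongly. The tuple $e_nT$ is a cycle, and by \eqref{eq:boundary} and Lemma \ref{lem:twothirds} it lies in $\sS_p^d$ for some $p<2/3$. Hence $e_nT=0$ for all $n$, and $T=0$.
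\end{proof}

\section{The inequalities $\Delta_q<\Delta_p$}\label{sec:sharp}

From now on $d\geq3$, $\F$ is the free group on $u,v$, and $\fM=L(\F)$ acts on $\cJ=\ell^2(\F)$. As in \cite[Section 7]{AMST}, we adjoin functions of two free generators to those generators. Our functions are lacunary series. They are suggested by Peller's description of Schatten-class Hankel operators \cite{Peller}, whose trace-class case is compared with the example of \cite{AMST} in \cite{Yin}.

For $k\geq1$ put
\[
L_k=k!,\qquad n_k=L_k^2,\qquad N_k=2^{n_k},\qquad\lambda_k=2n_k+3L_k.
\]
We drop the index when $k$ is fixed. Let $w$ range over the $N$ words of length $n$ in the letters $u,v$, without inverses, and let $\dot w$ be the prefix of $w$ of length $L$. Define
\[
a_w=\dot w\,w\,u^L,\qquad b_w=v^Lw,\qquad m_w=a_wb_w,\qquad\phi_k=\sum_wm_w.
\]
Each $m_w$ has length $\lambda$. Haagerup's inequality \cite[Lemma 1.4]{Haa} states that a linear combination of reduced words of length $\lambda$ has operator norm at most $\lambda+1$ times its $\ell^2$-norm. Thus $\|\phi_k\|\leq(\lambda_k+1)\sqrt{N_k}$.

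Fix $0<q<2$, $\epsilon>0$, $\kappa\in\{0,1\}$, and a sequence $j(k)$ in $\{3,\dots,d\}$ that takes each value infinitely often. Let $\Xi_1\in W^*(u)$ and $\Xi_2\in W^*(v)$ be unitary or self-adjoint, without eigenvalues. Set
\begin{equation}\label{eq:tuple}
c_k=(n_k^2N_k)^{-1/q},\qquad\psi_k=\phi_k+\kappa\phi_k^*,\qquad\Xi_j=\epsilon\sum_{k:\,j(k)=j}c_k\psi_k\quad(3\leq j\leq d).
\end{equation}
These series converge in norm because $q<2$.

We test cycles against operators that come from the Fredholm module of the Cayley tree \cite[Section IV.5]{Connes}; compare the liberation dual systems in \cite{Yin}. Let $e_{g,h}=\delta_g\delta_h^*$ be the matrix units of $\ell^2(\F)$. Let $Y$ be the projection onto the closed span of $\delta_1$ and of those $\delta_g$ for which the reduced word $g$ ends in $u^{\pm1}$. Then $Y$ commutes with $u$, and $Y-e_{1,1}$ commutes with $v$. Multiplying on both sides by right translations and taking linear combinations, we obtain for each finitely supported matrix $K$ a bounded operator $Y_K$ with
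\begin{equation}\label{eq:dual}
[Y_K,x]=0\quad(x\in W^*(u)),\qquad[Y_K,x]=[K,x]\quad(x\in W^*(v)).
\end{equation}
For a reduced word $m=s_1\cdots s_\lambda$, write $m_{\leq i}=s_1\cdots s_i$ and $m_{>i}=s_{i+1}\cdots s_\lambda$. Let $\chi_i=1$ if $1\leq i\leq\lambda$ and $s_i=v^{\pm1}$, let $\chi_i=0$ otherwise, and put $\sigma_i(m)=\chi_{i+1}-\chi_i$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
[Y_K,m]=\sum_{i=0}^\lambda\sigma_i(m)\,m_{\leq i}Km_{>i}.
\end{equation}
Define $\nabla m(A):=\sum_i\sigma_i(m)\,m_{>i}Am_{\leq i}$, and extend linearly in $m$. For $A\in\sS_1$ we then have
\begin{equation}\label{eq:adjoint}
\Tr\big(A[Y_K,\psi_k]\big)=\Tr\big(K\,\nabla\psi_k(A)\big).
\end{equation}

\begin{lem}\label{lem:estimates}
The maps $\nabla\psi_k$ have the following properties.
\begin{itemize}
\item[(a)] $\|\nabla\psi_k(A)\|_p^p\leq2(\lambda_k+1)N_k\|A\|_p^p$ for $0<p\leq1$.
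\item[(b)] $\|\nabla\psi_k(A)\|_2\leq2(\lambda_k+1)^2\sqrt{N_k}\,\|A\|_2$.
\item[(c)] Given $g,h\in\F$, there are partial isometries $K_k$ of rank $N_k$ such that, for all $A\in\sS_1$,
\[
N_k^{-1}\Tr\big(K_k\nabla\psi_k(A)\big)\longrightarrow\Tr(Ae_{g,h}).
\]
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows by counting terms.

(b) Suppose that $g_w$ are $N$ distinct reduced words of a common length at most $\lambda$, and that $U_w$ are contractions. Let $\alpha(x)$ be the $\ell^2$-norm of row $x$ of $A$. Row $x$ of $\sum_wg_wAU_w$ has norm at most $\sum_w\alpha(g_w^{-1}x)$, so Haagerup's inequality gives
\[
\Big\|\sum_wg_wAU_w\Big\|_2\leq(\lambda+1)\sqrt N\,\|A\|_2.
\]
Taking adjoints gives the same bound for $\sum_wU_wAg_w$. For each $i$ and each sign, one of the maps $w\mapsto(m_w^{\pm1})_{\leq i}$ and $w\mapsto(m_w^{\pm1})_{>i}$ is injective, since both $a_w$ and $b_w$ determine $w$. Summing over $i$ and the sign proves (b).

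(c) Take $K=K_k:=\sum_wa_w^{-1}e_{g,h}b_w^{-1}$. This is a sum of $N$ matrix units in distinct rows and distinct columns. By \eqref{eq:leibniz}, $[Y_K,\psi_k]$ is the sum of the terms
\[
\sigma_i(m)\,x\,e_{g,h}\,y=\sigma_i(m)\,e_{xg,\,y^{-1}h},\qquad x=m_{\leq i}a_w^{-1},\quad y=b_w^{-1}m_{>i},
\]
over all $i,w,w'$, with $m=m_{w'}$ and, if $\kappa=1$, also with $m=m_{w'}^{-1}$. Let $i_0=n+2L$ be the length of $a_w$. The terms with $m=m_w$ and $i=i_0$ add up to $Ne_{g,h}$.

We claim that in every other non-zero term, either the reduced form of $x$ begins with the first $L$ letters of $m$, or the reduced form of $y$ ends with the last $L$ letters of $m$, and that the alternative can be chosen to depend only on $i$ and the sign. If $m=m_{w'}^{-1}$, there is no cancellation in $x$ or $y$. The first alternative then holds for $i\geq L$ and the second for $i<L$. If $m=m_{w'}$, then $\sigma_i(m)=0$ for $0<|i-i_0|<L$, and three cases remain.
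\begin{itemize}
\item If $i\geq i_0+L$, at most $i_0$ letters of $m_{\leq i}$ cancel in $x$, so the first alternative holds.
\item If $i\leq i_0-L$, at most $\lambda-i_0$ letters of $m_{>i}$ cancel in $y$, so the second holds.
\item If $i=i_0$ and $w'\neq w$, the cancellation in $x=\dot w'w'w^{-1}\dot w^{-1}$ stops inside $w'$, so the first holds.
\end{itemize}

Fix $i$ and the sign, and consider the matrix formed by these remaining terms. Given $w'$, each of $x$ and $y$ determines $w$. So every row and every column receives at most $N$ terms. By the claim, one of $x,y$ also determines $L$ letters of $w'$, which improves one of these two bounds to $N2^{-L}$. By the Schur test, the matrix has operator norm at most $N2^{-L/2}$. Hence
\[
\big\|N^{-1}[Y_K,\psi_k]-e_{g,h}\big\|\leq2(\lambda+1)2^{-L/2}.
\]
This tends to $0$ as $k\to\infty$, because $\lambda\leq5L^2$. Now apply \eqref{eq:adjoint}.
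\end{proof}

\begin{thm}\label{thm:jump}
The tuple \eqref{eq:tuple} satisfies $\Delta_p(\Xi)=d$ for all $p\in(0,1]$ with $p<q$. If $q\leq1$, $\kappa=0$, $\Xi_1=u$ and $\Xi_2=v$, then $\Delta_p(\Xi)=2$ for $q\leq p\leq1$.
\end{thm}
\begin{proof}
Let $T$ be any cycle. Multiply the cycle equation by $Y_K$ and take traces. By \eqref{eq:dual},
\[
\Tr\big(K[T_2,\Xi_2]\big)=\sum_{j\geq3}\Tr\big(T_j[Y_K,\Xi_j]\big).
\]
Since $K$ is an arbitrary finitely supported matrix, \eqref{eq:adjoint} gives
\begin{equation}\label{eq:T2}
[T_2,\Xi_2]=\epsilon\sum_kc_k\nabla\psi_k(T_{j(k)}),
\end{equation}
where the series converges in $\sS_2$ by Lemma \ref{lem:estimates}(b).

Suppose first that $T_3=\dots=T_d=0$. Then $[T_2,\Xi_2]=0$, and hence $[T_1,\Xi_1]=0$. For $i=1,2$, the eigenspaces of $T_i^*T_i$ for non-zero eigenvalues are finite-dimensional and $\Xi_i$-invariant. As $\Xi_i$ has no eigenvalues, $T=0$. Thus a cycle is determined by its last $d-2$ entries.

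Now suppose that $0\neq T\in\sS_p^d$ with $p\leq1$. We show that $q\leq p$. Choose $j\geq3$ and $g,h$ with $\Tr(T_je_{g,h})\neq0$. Let $B_k:=\sum_{i\geq k}c_i\nabla\psi_i(T_{j(i)})$, and let $k\to\infty$ through indices with $j(k)=j$. Since $n_{k-1}/n_k\to0$, equation \eqref{eq:T2} and Lemma \ref{lem:estimates}(a) give the first of the bounds
\[
\|B_k\|_p\leq N_k^{o(1)},\qquad\|B_k\|_2\leq N_k^{1/2-1/q+o(1)}.
\]
Lemma \ref{lem:estimates}(b) gives the second, and also shows that $\|B_{k+1}\|_2$ decays faster than any power of $N_k$. By Lemma \ref{lem:estimates}(c),
\[
\|B_k\|_1\geq|\Tr(K_kB_k)|\geq c_kN_k\big(|\Tr(T_je_{g,h})|-o(1)\big)-\sqrt{N_k}\,\|B_{k+1}\|_2\geq N_k^{1-1/q-o(1)}.
\]
Define $\theta\in(0,1]$ by $\theta/p+(1-\theta)/2=1$. H\"older's inequality for singular values gives $\|B_k\|_1\leq\|B_k\|_p^\theta\|B_k\|_2^{1-\theta}$. Comparing exponents, we get $1-1/q\leq(1-\theta)(1/2-1/q)$, that is, $\theta/p\leq\theta/q$. This proves the first assertion.

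For the second, let $i\in\{1,2\}$ and put $\Gamma_i(T_3,\dots,T_d):=\epsilon\sum_kc_k\,\partial_i\phi_k\#T_{j(k)}$, using the formula for monomials from the introduction. Each $\partial_i\phi_k\#A$ is a sum of at most $\lambda_kN_k$ terms $bAa$ with $a,b\in\F$, and
\[
\sum_kc_k^q\lambda_kN_k=\sum_k\lambda_k/n_k^2<\infty.
\]
So $\Gamma_i$ is a bounded $\fM'$-bimodule map $\sS_p^{d-2}\to\sS_p$ for $q\leq p\leq1$ and for $p=2$. Telescoping gives $[\Gamma_1,u]+[\Gamma_2,v]=\sum_{j\geq3}[T_j,\Xi_j]$. Since a cycle is determined by its last $d-2$ entries, the $\sS_p$-cycles form the graph of $-(\Gamma_1,\Gamma_2)$ over $\sS_p^{d-2}$. Its closure is the graph over $\sS_2^{d-2}$, which has dimension $d-2$.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $d\geq3$.
\begin{itemize}
\item[(a)] For $0<p<2/3$ and $0<r<\infty$, there are $\Xi$ and $0\neq f\in\sO_d(r)$ such that $\Delta_p(\Xi)=d$, $\|\Xi\|_\row<r$ and $f(\Xi)=0$.
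\item[(b)] For $0<p<1$, there are a polydisk $\Omega$, a tuple $\Xi\in\Omega\cap\fM^d$ and $0\neq f\in\sO(\Omega)$ such that $\Delta_p(\Xi)=d$ and $f(\Xi)=0$.
\item[(c)] There is $\Xi$ with $\Delta_1(\Xi)=2$ such that evaluation embeds $\sM(\sA)$ into $\wM$ for every admissible $\sA$ on every star-shaped domain containing $\Xi$.
\end{itemize}
\end{cor}
\begin{proof}
Take $\kappa=0$, $\Xi_1=u$, $\Xi_2=v$, and $f=\fz_3-\epsilon\sum_{j(k)=3}c_k\phi_k(\fz_1,\fz_2)$. Then $f\neq0$ and $f(\Xi)=0$. Note that $n_k/\lambda_k\to1/2$.

For (a), choose $p<q<2/3$. Then
\[
R_f=\lim_k\big(c_k\sqrt{N_k}\big)^{-1/\lambda_k}=2^{\frac1{2q}-\frac14}>\sqrt2,
\]
while $\|\Xi\|_\row\to\sqrt2$ as $\epsilon\to0$. For small $\epsilon$, Theorem \ref{thm:jump} gives (a) with $r=R_f$. Rescaling $\Xi$ and the variables gives any other finite $r$.

For (b), choose $p<q<1$. The sum $\sum_kc_kN_ks^{\lambda_k}$ converges for $s<r:=2^{(1/q-1)/2}$, and $r>1$. So $f\in\sO(\Omega)$ for the polydisk $\Omega$ of radius $r$, which contains $\Xi$ when $\epsilon$ is small.

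For (c), take $q=1$ and combine Theorems \ref{thm:jump} and \ref{main2}(b).
\end{proof}

\section{The inequality $\delta^*<\Delta_1$}\label{sec:entropy}

Let $\Xi$ be a self-adjoint $d$-tuple generating $\fM$. Let $\fN=\fM*W^*(S_1,\dots,S_d)$, where the $S_j$ are free standard semicirculars, and let $\mathbb E_t$ be the trace-preserving conditional expectation onto $\fN_t:=W^*(\Xi_j+\sqrt t\,S_j:1\leq j\leq d)$. For elements of $\fN$, $\|\cdot\|_2$ denotes the tracial $L^2$-norm. We use two known bounds:
\begin{equation}\label{eq:deltabounds}
\dim_{\fM\vt\fM^{\mathrm{op}}}\overline{\big\{([Y,\Xi_j])_j\mid Y\in\sB(\cJ)\big\}\cap\sS_2^d}\ \leq\ \delta^*(\Xi)\ \leq\ d-\liminf_{t\downarrow0}\sum_{j=1}^d\|\mathbb E_tS_j\|_2^2.
\end{equation}
The first is \cite[Corollary 2.12]{Shl}. The second combines the inequality $\delta^*(\Xi)\leq d-\liminf_{t\downarrow0}t\,\Phi^*(\Xi+\sqrt t\,S)$ from \cite[Section 4]{CS}, where $\Phi^*$ is the free Fisher information, with the fact that the conjugate variables of $\Xi+\sqrt t\,S$ are $t^{-1/2}\mathbb E_tS_j$ \cite[Corollary 3.9]{V5}.

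Our upper estimate follows the scheme of the proof of $\delta^*\leq\Delta$ in \cite{CS}. The difference is that the relations we use are differentiable only in the $L^2$ sense. The principle that sufficiently smooth functions do not raise free entropy dimension goes back to \cite{V2}, for microstates.

\begin{thm}\label{main3}
For each $d\geq3$ there is a $d$-tuple $\Xi$ of self-adjoint generators of $L(\F)$, with $\Xi_1,\Xi_2$ free standard semicirculars, such that
\[
\delta^*(\Xi)=2<d=\Delta_1(\Xi)=\Delta(\Xi).
\]
\end{thm}
\begin{proof}
Let $F$ be the distribution function of the standard semicircle law. Then $\varphi:=e^{2\pi iF}$ is $2$-Lipschitz. Choose standard semicirculars $\Xi_1\in W^*(u)$ and $\Xi_2\in W^*(v)$ with $u=\varphi(\Xi_1)$ and $v=\varphi(\Xi_2)$. They are free and generate $\fM$. Define $\Xi_3,\dots,\Xi_d$ by \eqref{eq:tuple} with $q=3/2$ and $\kappa=\epsilon=1$. These are self-adjoint, and $\Delta_1(\Xi)=d$ by Theorem \ref{thm:jump}.

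\emph{The lower bound.} Let $K,K'$ be finitely supported and put $Y=K'-Y_{K'}+Y_K$. By \eqref{eq:adjoint} and Lemma \ref{lem:estimates}(b), $[Y,\Xi_j]\in\sS_2$ for $j\geq3$. By \eqref{eq:dual}, the first two commutators are $[K',\Xi_1]$ and $[K,\Xi_2]$. Such pairs are dense in $\sS_2^2$, because no non-zero compact operator commutes with $\Xi_1$ or with $\Xi_2$. So the module on the left of \eqref{eq:deltabounds} has dimension at least $2$.

\emph{Differentiability.} Identify $L^2(\fN)$ with the full Fock space on the letters $\Xi_1,\Xi_2,S_1,\dots,S_d$. Second quantization of rotations gives a one-parameter group of trace-preserving automorphisms $\alpha_\theta$ of $\fN$ that fix $S_3,\dots,S_d$ and satisfy
\[
\alpha_\theta(\Xi_i)=\cos\theta\,\Xi_i+\sin\theta\,S_i,\qquad\alpha_\theta(S_i)=-\sin\theta\,\Xi_i+\cos\theta\,S_i,\qquad i=1,2.
\]
For self-adjoint $a,b\in\fN$ we have $\|\varphi(a)-\varphi(b)\|_2\leq2\|a-b\|_2$, by the joint spectral theorem for left multiplication by $a$ and right multiplication by $b$. Hence $\|\alpha_\theta(u)-u\|_2\leq2|\theta|$, and $\|\alpha_\theta(u^m)-u^m\|_2\leq2m|\theta|$ for $m\geq1$. It follows that $\alpha_\theta-1$ has norm at most $2\lambda^2|\theta|$ on $\mathrm{span}\{u,\dots,u^\lambda\}\subseteq L^2(\fN)$. The same holds for $v$.

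The algebras $\mathfrak A_i=W^*(\Xi_i,S_i)$, $i=1,2$, are free and $\alpha_\theta$-invariant. The space $L^2(\mathfrak A_1*\mathfrak A_2)\ominus\C$ is the orthogonal sum of the alternating tensor products of the spaces $L^2(\mathfrak A_i)\ominus\C$, and $\alpha_\theta$ acts on each summand as a tensor product of unitaries. Each component of $\phi_k$ lies in a tensor product of at most $\lambda_k$ of the spans just considered. Telescoping over the factors gives
\[
\|\alpha_\theta(\phi_k)-\phi_k\|_2\leq2\lambda_k^3\sqrt{N_k}\,|\theta|.
\]
Since $\sum_kc_k\lambda_k^3\sqrt{N_k}<\infty$, we obtain $\|\alpha_\theta(\Xi_j)-\Xi_j\|_2\leq C|\theta|$ for $j\geq3$. By the spectral theorem and Fatou's lemma, $\Xi_j$ is in the domain of the generator of the unitary group $\alpha_\theta$. So the limit
\[
\zeta_j:=\lim_{\theta\to0}\theta^{-1}\big(\alpha_\theta(\Xi_j)-\Xi_j\big)
\]
exists in $L^2(\fN)$.

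Let $\cH_i:=\overline{\mathrm{span}}\,\fM S_i\fM$. This space is spanned by the basic tensors that contain $S_i$ once and no other $S$-letter. The $\cH_i$ are mutually orthogonal, and $\cH_i\cong L^2(\fM\vt\fM^{\mathrm{op}})$ as a bimodule, with $S_i$ corresponding to $1\otimes1$. Differentiating in each tensor degree shows that $\zeta_j\in\cH_1\oplus\cH_2$.

\emph{The upper bound.} Put $\theta=\arctan\sqrt t$. Then $\alpha_\theta(\Xi_i)=\cos\theta\,(\Xi_i+\sqrt t\,S_i)$ for $i=1,2$, so $\alpha_\theta(\fM)\subseteq\fN_t$. For $j\geq3$, the elements
\[
\eta_j(t):=t^{-1/2}\big(\Xi_j+\sqrt t\,S_j-\alpha_\theta(\Xi_j)\big)\in\fN_t
\]
converge in $L^2$ to $\eta_j:=S_j-\zeta_j$ as $t\downarrow0$. For $a\in\fM$, $\alpha_\theta(a)\to a$ boundedly and $*$-strongly. Hence, for $a,b\in\fM$, the elements $\alpha_\theta(a)\eta_j(t)\alpha_\theta(b)$ of $\fN_t$ converge in $L^2$ to $a\eta_jb$. It follows that $\mathbb E_t\xi\to\xi$ for every $\xi$ in the closed $\fM$-bimodule $\cK\subseteq\bigoplus_{i=1}^d\cH_i$ generated by $\eta_3,\dots,\eta_d$.

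The coordinate projection $\cK\to\bigoplus_{j\geq3}\cH_j$ sends $a\eta_jb$ to $aS_jb$, so it has dense range. Writing $P_\cK$ for the projection onto $\cK$, we get
\[
\sum_{j=1}^d\|P_\cK S_j\|_2^2=\dim_{\fM\vt\fM^{\mathrm{op}}}\cK\geq d-2.
\]
Finally, $\langle\mathbb E_tS_j,P_\cK S_j\rangle=\langle S_j,\mathbb E_tP_\cK S_j\rangle\to\|P_\cK S_j\|_2^2$, so $\liminf_{t\downarrow0}\|\mathbb E_tS_j\|_2\geq\|P_\cK S_j\|_2$. By \eqref{eq:deltabounds}, $\delta^*(\Xi)\leq2$.
\end{proof}

\section{Tool and computational resource disclosure}

This paper, including its proofs, was written by an AI model. No argument relies on machine computation.

\end{document}
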